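# The Klimošová–Piguet–Rozhoň conjecture holds asymptotically for all graphs and all trees

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Rozhoň [9] proved an approximate dense form of the Erdős–Sós conjecture by way of a stronger, local theorem. For large $n$, an $n$-vertex graph with minimum degree at least $k/2+\eta n$ and with $\eta n$ vertices of degree at least $k+\eta n$ contains every $k$-vertex tree of maximum degree $o(k)$. See also [2]. His paper poses the following conjecture.

**Conjecture (Klimošová, Piguet, Rozhoň).** Every $n$-vertex graph with minimum degree at least $k/2$ and at least $n/(2\sqrt k)$ vertices of degree at least $k$ contains every tree with $k$ edges.

The Erdős–Sós conjecture was proved in 2026 by GPT-6 Astra; see [8, 10]. This does not settle the local problem, whose host graphs can have average degree about $k/2$.

The best previous results on the local problem are due to Davoodi, Piguet, Řada and Sanhueza-Matamala [3]. They show, for large $k$, that minimum degree $(\frac12+\eta)k$ and $\eta n$ vertices of degree $(1+\eta)k$ suffice in two cases:

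- when $k=\Omega(n)$;
- when the tree has bounded maximum degree, using Pokrovskiy's hyperstability theorem.

We remove both restrictions. We also reduce the required number of high-degree vertices from $\eta n$ to $O(n/k)$, which for large $k$ is fewer than the conjecture asks for.

**Theorem 1.** For every $\eta>0$ there is $C$ such that the following holds for all $n$ and $k$. Every $n$-vertex graph with minimum degree at least $(\frac12+\eta)k$ and at least $Cn/k$ vertices of degree at least $(1+\eta)k$ contains every tree with $k$ edges.

This is new even for $k=\Omega(n)$, where it says that a *constant* number of high-degree vertices suffices. The exact conjecture, with $\eta=0$, is not settled here. Nor do we treat Rozhoň's refinement for trees with unbalanced colour classes.

On the way we prove a second result.

**Theorem 2.** For every $\eta>0$ there is $D$ such that, for large $k$, every graph with minimum degree at least $(\frac12+\eta)k$ and maximum degree greater than $Dk$ contains every tree with $k$ edges.

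Besomi, Pavez-Signé and Stein [1] conjectured that minimum degree $k/2$ and maximum degree $2k$ suffice, and proved an approximate version for dense graphs and bounded-degree trees. For arbitrary trees, results with a sufficiently large maximum degree $g(k)$ appear in [4, 6]. Theorem 2 gives a linear bound for all trees.

**Sharpness of Theorem 1.** The constants $\frac12$ and $1$ are optimal, as is shown by paths in unbalanced complete bipartite graphs and by stars.

The order $n/k$ is also optimal, by the construction of [4, 9]. Let $m$ be odd with $3\le m<1/(2\eta)$, and let $k$ be a large multiple of $m$. Let $T$ consist of a root joined to the centres of $m$ stars, each of order $k/m$. Join $(m-1)/2$ independent vertices to two cliques of order $\lceil(\frac12+\eta)k\rceil$. In a copy of $T$, one clique would contain $(m+1)/2$ star centres, and their stars do not fit. Disjoint copies of this graph show that $C=\Omega(1/\eta)$ is necessary.

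**Method.** Section 3 shows that, in a counterexample, any forest of about $k/2$ vertices can be steered away from any prescribed set. Section 4 solves a fractional embedding problem by duality. Section 5 combines the two.

Our tree partitions and shadows follow ideas from [5]. Our "placements" are modelled on the skew-matchings of [3], and Proposition 6 is a localised analogue of their Structural Proposition, with a different proof. The only substantial external tool is the regularity lemma.

## 2. Conventions and tree partitions

By adjusting the constants, it suffices to treat trees with $k$ vertices. Assume $\eta\le1/100$ and put $\varepsilon=\eta/1000$. We take $k$ sufficiently large; in Theorem 1 the hypothesis forces $k\ge C$.

**Throughout, $T$ is a $k$-vertex tree, and $G$ is a graph on vertex set $V$ with $\delta(G)\ge(\frac12+\eta)k$ that does not contain $T$.** We root $T$ at a centroid $r$, so each *branch* (component of $T-r$) has at most $k/2$ vertices.

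The *$t$-core* of a graph is what remains after repeatedly deleting vertices of degree less than $t$. We use three elementary facts.

- The vertices outside the $t$-core have average degree at most $2t$ in the original graph.
- Every $s$-vertex subgraph of $G$ has at most $ks$ edges, since the $k$-core of $G$ is empty.
- (*Peeling.*) A bipartite graph with sides $A,A'$ and more than $t|A|+t'|A'|$ edges has a nonempty subgraph with degrees at least $t$ in $A$ and at least $t'$ in $A'$.

**Lemma 3.** In each of (a) and (b), the colour classes of $T$ can be named black and white so that the statement holds.

(a) There is a subtree $S\ni r$ with $|S|\le3/\varepsilon^2$ such that the components of $T-S$ attached to white vertices have total order at most $k/2$, and the root of every other component has at most $\varepsilon k$ children.

(b) Given $1\le\ell\le k$, there is a set $S\ni r$ of at most $36k/\ell$ *seeds* such that each component of $T-S$ (a *shrub*) has at most $\ell$ vertices. Each shrub either has one neighbouring seed or is *internal*: it has exactly two, which are black, different from $r$, and at distance at least 6. The shrubs attached to white seeds have total order at most $k/2$.

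*Proof.* (a) Call a vertex heavy if its subtree has more than $\varepsilon k$ vertices. Each level contains at most $1/\varepsilon$ heavy vertices. Name the colours so that the subtrees rooted at non-heavy children of white heavy vertices have total order at most $k/2$.

Choose $1\le i\le2/\varepsilon+1$ such that levels $i+1$ and $i+2$ together have at most $\varepsilon k$ vertices. Let $j\in\{i-1,i\}$ be a black level. Take for $S$ the heavy vertices on levels at most $j$.

(b) Repeatedly mark a deepest vertex whose remaining subtree has more than $\ell$ vertices, and remove that subtree. Then mark $r$ and all lowest common ancestors of marked vertices. This marks at most $4k/\ell$ vertices, all of which become seeds.

The minimal subtree $T_0$ containing them is a union of fewer than $4k/\ell$ paths with marked ends, whose inner vertices are unmarked and have degree 2 in $T_0$. Name the colours so that the components of $T-T_0$ attached to white vertices have total order at most $k/2$.

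On each path of length at most 9, make every vertex a seed. On each longer path, add the first one or two inner vertices at each end, so that the innermost seeds are black. ∎

## 3. Avoiding a prescribed set

Let $\operatorname{sh}(U)=\{v:\deg(v,U)\ge\varepsilon k\}$. A set $X$ is *$K$-tame* if $|\operatorname{sh}(U)\cap X|\le K|U|$ for all $U\subseteq V$.

For $s\in\{0,1,2\}$ put $\sigma_s=4^{-s}/2$. An *$s$-ladder* is a chain $X_0\supseteq\dots\supseteq X_{200}$ of possibly empty vertex sets such that:

- every vertex of $X_j$ has at least $\sigma_sk$ neighbours in $X_j$;
- every vertex of $X_{j+1}$ has at most $s\varepsilon k$ neighbours outside $X_j$.

The constant chain $V$ is a 0-ladder.

**Lemma 4.** Let $(X_j)$ be an $s$-ladder.

(a) If $s\le1$ and $X_0\setminus U$ is $K$-tame, there is an $(s+1)$-ladder with $X_j'\subseteq X_j\setminus U$ and $|X_j\setminus X'_j|\le K'|U|$, where $K'$ depends only on $K$.

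(b) Let $F$ be a rooted forest with at most $(1+\eta)k/2$ vertices. Every injection of its roots into $X_{200}$ extends to an embedding of $F$ in $G[X_0]$.

*Proof.* (a) Define the sets in turn, writing $R_j=X_j\setminus X_j'$. Put $Z_0=U$ and
$$Z_j=U\cup R_{j-1}\cup(\operatorname{sh}(R_{j-1})\cap X_0).$$
Let $X_j'$ be the $(\sigma_sk/4)$-core of $G[X_j\setminus Z_j]$. This gives an $(s+1)$-ladder.

The vertices deleted in forming the core have average degree at most $\sigma_sk/2$ in $X_j\setminus Z_j$. So at least a third of them have at least $\sigma_sk/4\ge\varepsilon k$ neighbours in $Z_j$. By tameness,
$$|R_j|\le(3K+1)|Z_j|,\qquad |Z_{j+1}|\le2|U|+(K+1)|R_j|.$$
The bound follows by induction.

(b) List the non-roots with parents first, and cut the list into 100 blocks of size at most $k/100$. We embed block $i$ in $X_j$, where $j=200-2i$.

Let $W\subseteq X_{j+2}$ be the set used before this block. At most $200\varepsilon k$ vertices outside $X_{j+1}$ have $k/100$ or more neighbours in $W$. Forbid these vertices and embed the block greedily.

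A parent in $X_{j+1}$ has at least $\eta k/2-202\varepsilon k>0$ available neighbours in $X_j$. Any other parent was placed during this block, so it has at least $k/32-2k/100-200\varepsilon k>0$ available neighbours. ∎

The next proposition contains Theorem 2.

**Proposition 5.** There is $D=D(\eta)$ such that $\Delta(G)\le Dk$, and every $U\subseteq V$ has a superset $U^+$ with $|U^+|\le D|U|$ and the following property:

> For every rooted forest with at most $(1+\eta)k/2$ vertices, every injection of its roots into $V\setminus U^+$ extends to an embedding in $G-U$.

*Proof.* It suffices to show that $V$ is tame, with a constant depending only on $\eta$. Lemma 4 then gives the sets $U^+$. If a vertex had degree greater than $Dk$, we could put $r$ there and embed the branches one at a time, taking for $U$ the set used so far.

Put $K_0=30/\eta$ and choose constants $1/\varepsilon\ll K_1\ll K\ll1/\tau$. Consider pairs $(H,B)$ of vertex sets, not necessarily disjoint, such that
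$$\deg(h,B)\ge Kk\quad(h\in H),\qquad \deg(b,H)\ge\varepsilon k/2\quad(b\in B).$$
These pairs are closed under unions. Let $(H,B)$ be the largest one.

The set $V\setminus B$ is $(2K/\varepsilon)$-tame. Otherwise, peeling between some $U$ and $\operatorname{sh}(U)\setminus B$ would enlarge the pair. So suppose $B\ne\emptyset$; we shall embed $T$.

Let $H'$ be the set of vertices with at least $K_0k$ neighbours in $B$. The edge bound for subgraphs of $G$ gives
$$|H|\le3|B|/K,\qquad |H'|\le\eta|B|/10.$$

Suppose half the vertices of $B$ had at least $(1+\eta)k/2$ neighbours in $H'$. At least $|B|/4$ of them lie outside $H'$. Peeling would give a bipartite subgraph with degrees at least $k/2$ in $B\setminus H'$ and at least $k$ in $H'$. It would contain $T$ greedily, with the smaller colour class in $H'$.

Hence at least half the vertices of $B$ can each *choose* $\lceil\eta k/2\rceil$ neighbours outside $H'$. Let $Z$ be the set of vertices chosen at least $\tau k$ times, so $|Z|\le|B|/\tau$. One of the following two cases occurs.

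**Case 1: at least $|B|/4$ vertices each choose at least $\eta k/4$ neighbours outside $Z$.**

Lemma 4(a) gives a 1-ladder $(X_j)$ avoiding $B$, with $|V\setminus X_{200}|\le K'|B|$. Here $K'$ is independent of $\tau$. Since $\tau$ is small, there is $B_1\subseteq B$ with $|B_1|\ge|B|/8$ whose vertices each choose at least $\eta k/8$ neighbours in $X_{200}\setminus Z$.

For any $W$ with $|W|\le k$, a second application gives a 2-ladder $(X_j')$ avoiding $B\cup W$, with $|X_{200}\setminus X_{200}'|\le K'k$. All but at most $16\tau K'k/\eta\le k$ vertices of $B_1$ have at least $\eta k/16$ neighbours in $X_{200}'$.

Peeling between $B_1$ and $H$ gives nonempty sets $B_2,H_2$, with degrees at least $\varepsilon k/4$ from $B_2$ and at least $3k$ from $H_2$. Embed the subtree $S$ of Lemma 3(a) there, with its black vertices in $H_2$. Embed the components attached to white vertices greedily in $G$.

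Treat the other components one at a time, with $W$ the set used so far. Put the root at an unused neighbour in $B_2$ of its parent that has at least $\eta k/16$ neighbours in $X_{200}'$. Put its children at such neighbours, and finish by Lemma 4(b). This embeds $T$.

**Case 2: at least $|B|/4$ vertices each choose at least $\eta k/4$ neighbours in $Z$.**

Put $m=\lfloor\varepsilon^2k/4\rfloor$ and apply Lemma 3(b) with $\ell=\lceil400/\varepsilon^2\rceil$. There are fewer than $m/2$ seeds.

Form disjoint random sets $R_1,R_2,R_3$, each vertex independently joining each set with probability $\varepsilon$. Let $R$ be their union. Put $V_0=V$, and let $V_{i+1}$ consist of the vertices with at least $k/2$ neighbours in $V_i\setminus R$. By induction, using the Chernoff and Markov inequalities, each vertex lies in $V_\ell$ with probability $1-o(1)$, uniformly as $k\to\infty$.

Thus in some outcome there is $B_1\subseteq B\cap R_1\cap V_\ell$, with $|B_1|\ge\varepsilon|B|/5$, whose vertices each have at least $m$ neighbours in $H\cap R_2$ and at least $m$ in $Z\cap R_3$. Keep exactly $m$ edges of each kind at each vertex of $B_1$. Now repeatedly delete:

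- vertices of $H\cap R_2$ of degree less than $K_1k$;
- vertices of $Z\cap R_3$ of degree less than $16\ell$;
- vertices of $B_1$ with fewer than $m/2$ edges of one kind.

The first two operations remove at most $K_1k|H|+16\ell|Z|<m|B_1|/2$ edges. So nonempty sets $H_2,Z_2,B_2$ survive. Let $G_2$ be the surviving graph between $B_2$ and $Z_2$.

We claim that if $|W|\le k$, then fewer than $K_1k$ vertices of $B_2$ lie outside the $\ell$-core of $G_2-W$. Let $B^-\subseteq B_2$ and $Z^-\subseteq Z_2\setminus W$ be the sets of vertices outside that core.

Each vertex of $Z^-$ has at least $15\ell$ neighbours in $B^-$, so $\ell|Z^-|\le m|B^-|/8$. Each vertex of $B^-\setminus W$ has at least $m/4$ edges to $W$ or to vertices of $Z^-$ deleted before it. Since $Z\cap H'=\emptyset$,
$$(|B^-|-k)\,m/4\le K_0k^2+\ell|Z^-|.$$
Hence $|B^-|\le2k+8K_0k^2/m<K_1k$, proving the claim.

Now embed the seeds and the shrubs of black seeds from the root down, with $W$ the set used so far. Black seeds go to $H_2$, which is possible because there are fewer than $m/2$ of them. Every vertex of $H_2$ has a neighbour in $B_2$ that lies in the $\ell$-core of $G_2-W$. Use such neighbours for white seeds and for shrub roots, and embed each shrub at once inside that core. Every white vertex lands in $B_2$, so the process can always continue.

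So far only $R$ has been used. The white seeds lie in $V_\ell$ and their shrubs have total order at most $k/2$, so these shrubs embed greedily outside $R$. This embeds $T$. ∎

## 4. A fractional embedding theorem

This section is independent of $G$ and $T$. Let $\Omega$ be a finite set with positive weights $\mu$ and a symmetric adjacency relation, with loops allowed. Write $\Gamma(x)$ for the set of neighbours of $x$. Suppose each $x$ has a specified set $N(x)\subseteq\Gamma(x)$ of weight at least $\frac12$.

For $\mathbf a=(a_1,a_2)$, an *$\mathbf a$-placement at $X$* is a probability distribution on adjacent ordered pairs $(u,v)$ with $u\in X$. Its *load* at $x$ is $a_1\Pr(u=x)+a_2\Pr(v=x)$.

**Proposition 6.** Let $a_1,a_2,b_1,b_2>0$ have sum 1. Let $\mu(P)\ge1$ and $\mu(Q_0)\ge\frac12$. Call $Q$ *admissible* if $Q=Q_0$, or if $Q=N(d)$ for some $d\in P$ with $d\notin\Gamma(d)$ and $\mu(\Gamma(d))<1$.

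Then for some admissible $Q$ there are an $\mathbf a$-placement and a $\mathbf b$-placement, one at $P$ and the other at $Q$, whose total load is at most $\mu$ everywhere.

*Proof.* Suppose not. Write $a=a_1+a_2$ and $b=b_1+b_2$. By symmetry assume $a_2+b_1\le\frac12$. Put
$$\varphi=\max\{0,(b-\tfrac12)/b_2\},\qquad y=\varphi b_1.$$
Then $0\le\varphi<1$ and $b_1+(1-\varphi)b_2\le\frac12$, with equality if $b>\frac12$.

**Duality.** Fix an admissible $Q$ and a choice of which placement is at $P$. The possible total loads form a compact convex set. By separation there is $w\ge0$ with $\langle w,\nu\rangle>\langle w,\mu\rangle$ for every possible total load $\nu$. Order $\Omega$ by non-increasing $w$. By summation by parts, *every pair of placements overloads some initial segment*.

The *first order* is such an order for $\mathbf b$ at $P$ and $\mathbf a$ at $Q_0$. The *second order for $Q$* is such an order for $\mathbf a$ at $P$ and $\mathbf b$ at $Q$.

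In a given order, the *rank* $\rho(x)$ is the weight of the initial segment ending at $x$. The last point $\operatorname{top}X$ of a set $X$ has rank at least $\mu(X)$. If two sets of weight at least $\frac12$ contain only points of rank at most $1-t$, their intersection has weight at least $t$.

To *send* a fraction $\theta$ of $\mathbf a$ *along* $(u,v)$ is to give that pair probability $\theta$. This puts mass $\theta a_1$ on $u$ and $\theta a_2$ on $v$. Sending *via $x$* means along $(x,\operatorname{top}N(x))$. Sending *back to $x$* means along $(\operatorname{top}(Q\cap N(x)),x)$.

We reach a contradiction whenever all the mass can be *charged* to points no later than where it sits, without exceeding their weights. In particular, mass at $\operatorname{top}X$ may be charged to $X$.

A list $m_1@t_1,\ m_2@t_2,\dots$ asserts that mass $m_i$ sits at rank at least $t_i$ and that $m_1+\dots+m_i\le t_i$. Such masses can be charged in turn. Mass at rank at least 1 can always be charged last, and we omit it.

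**(A)** *Suppose $b>\frac12$, and let $d=\operatorname{top}P$ in the first order. Then all neighbours of $d$ have rank less than $1-b_1$. Moreover, every $x\in P$ with $\rho(x)\ge\frac12+(1-\varphi)b_1$ satisfies $\mu(N(x)\cap N(d))\ge y$.*

Send $\mathbf a$ via $\operatorname{top}Q_0$. A neighbour of $d$ of rank at least $1-b_1$ would give $a@\frac12,\ b_2@(1-b_1)$.

Suppose $x$ had a neighbour $x'$ of rank at least $1-y$. Send a fraction $\varphi$ of $\mathbf b$ via $d$ and the rest along $(x,x')$. This gives
$$(a+\varphi b_2)@\tfrac12,\quad(1-\varphi)b_1@\rho(x),\quad(1-\varphi)b_2@(1-y).$$
So $N(x)\cup N(d)$ lies below rank $1-y$, proving (A).

**(B)** *In the second order for $Q$, let $u=\operatorname{top}P$ and $v=\operatorname{top}Q$. Then $v$ or $\operatorname{top}N(u)$ has rank at least $\frac12+a_2$.*

Otherwise $\mu(Q\cap N(u))\ge b_1$. Sending $\mathbf b$ back to $u$ and $\mathbf a$ via $u$ then gives $b_1@b_1,\ a_2@\frac12$.

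### Case 1: $a_2+b_2\le\frac12$

If $b\le\frac12$, take $Q=Q_0$ and $E=\emptyset$.

If $b>\frac12$, take $Q=N(d)$, which is admissible by (A). Let $E$ consist of the points of $P\setminus Q$ of first-order rank less than $\frac12+a_1$. Since $1-b_1\le\frac12+a_1$, the set $Q$ also lies below this rank, so $\mu(E)<a_1$. Furthermore,
$$(1-\varphi)b_1=\frac{b_1(\frac12-b_1)}{b_2}\le\tfrac12-\min(b_1,b_2)\le a_1.$$
When $b_1>b_2$, the first inequality here is equivalent to $(b_1-b_2)(b-\frac12)\ge0$.

In both situations, by (A) or because $y=0$, every $x\in P\setminus E$ lies in $Q$ or satisfies $\mu(N(x)\cap Q)\ge y$.

Pass to the second order for $Q$, with $u,v$ as in (B). Let $x=\operatorname{top}(P\setminus E)$, so $\rho(x)\ge1-a_1$. Send $\mathbf a$ via $u$. If $x\in Q$, send $\mathbf b$ via $x$, obtaining $(a_2+b_2)@\frac12,\ b_1@(1-a_1)$.

Otherwise send a fraction $\varphi$ of $\mathbf b$ back to $x$ and the rest via $v$. First charge $y@y$. The three masses $a_2$, $(1-\varphi)b_1$ and $(1-\varphi)b_2$ all sit at rank at least $\frac12$. By (B), one of the first two sits at rank at least $\frac12+a_2$; charge it after the other two. This works because
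$$b_1+(1-\varphi)b_2\le\tfrac12,\qquad a_2+\varphi b_1+(1-\varphi)b_2\le\tfrac12.$$
Finish with $\varphi b_2@(1-a_1)$. This is a contradiction.

### Case 2: $a_2+b_2>\frac12$

Now $a_1+b_1<\frac12$ and $b_1<b_2$. Define $\psi\in(0,1]$ by $a_2+\psi b_1+(1-\psi)b_2=\frac12$, and put
$$g_0=\tfrac12-\psi b=a_1+(1-2\psi)b_1.$$
If $a_1\ge a_2$, then $\psi\le\frac12$.

**Claim 1.** *If $a>\frac12$, there is $U\subseteq Q_0$ with $\mu(U)\ge g_0$ such that $\mu(N(x)\cup Q_0)\ge1-b_1$ for all $x\in U$.*

Use the second order for $Q_0$, with $u,v$ as in (B), and always send $\mathbf a$ via $u$. First send $\mathbf b$ via $v$. Since $b<\frac12$, the point $\operatorname{top}N(u)$ must have rank less than $\frac12+a_2$. So (B) gives $\rho(v)\ge\frac12+a_2\ge1-a_1$. The same placement then shows that $N(v)$ lies below rank $a_2+b_2\le\frac12+\psi b_2$.

Let $U$ consist of the points of $Q_0$ of rank at least $\frac12+\psi b_2$. It contains $v$, since $\frac12+\psi b_2\le1-a_1$.

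Every $x\in U$ has $\mu(N(x)\cap Q_0)<\psi b_1$. Otherwise send a fraction $\psi$ of $\mathbf b$ back to $x$ and the rest via $v$, obtaining
$$\psi b_1@\psi b_1,\quad(a_2+(1-\psi)b_2)@\tfrac12,\quad\psi b_2@\rho(x),\quad(1-\psi)b_1@(1-a_1).$$
Finally, $\mu(U)\ge\mu(Q_0\cup N(v))-(\frac12+\psi b_2)\ge g_0$. This proves Claim 1.

Return to the first order. Let $J$ be the set of points of $P$ of rank at least 1. Let $E_0$ be the set of points of $P$ having a neighbour of rank at least 1. Let $z$ be the largest rank of a neighbour of $J$.

**Claim 2.** *We have $z<1-b_1$ and $\mu(E_0)<b_1$.*

Let $h=\rho(\operatorname{top}Q_0)$. Let $g$ be the largest rank of a point of $Q_0$ having a neighbour of rank at least $1-b_1$, or 0 if there is none. Intersecting $Q_0$ with $N(x)$ for some $x\in J$ gives $g\ge1-\max(h,z)$. If $a>\frac12$ and $h<1-b_1$, Claim 1 also gives $g\ge g_0$.

Send a fraction $\alpha$ of $\mathbf a$ along a pair witnessing $g$, and the rest via $\operatorname{top}Q_0$. Send a fraction $\lambda$ of $\mathbf b$ from $\operatorname{top}E_0$ to a neighbour of rank at least 1, and the rest along a pair witnessing $z$.

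Mass at least $b_1$ sits at rank at least 1. So all mass at rank at least $1-b_1$ can be charged at the end. It remains to consider the following masses.

| mass | $\lambda b_1$ | $\alpha a_1$ | $(1-\alpha)a_2$ | $(1-\alpha)a_1$ | $(1-\lambda)b_2$ |
|---|---|---|---|---|---|
| rank at least | $\mu(E_0)$ | $g$ | $\frac12$ | $h\ge\frac12$ | $z\ge\frac12$ |

Suppose $z\ge1-b_1$, and take $\lambda=0$. If $a\le\frac12$ or $h\ge1-b_1$, then $\alpha=0$ gives a contradiction. Otherwise take $\alpha=(a-\frac12)/a_2$. The three middle masses then total $\frac12$. Also $\alpha a_1\le g_0$: we have $\alpha a_1\le\frac12-b\le g_0$ if $a_1\le a_2$, and $a_1\le g_0$ otherwise. This is again a contradiction, so $z<1-b_1$.

Now suppose $\mu(E_0)\ge b_1$. We charge in the order of the table.

- If $h\ge1-b_1$, take $\lambda=1$ and $\alpha=0$.

- If $z\le h<1-b_1$, take $\lambda=1$ and put $t=1-h\le g$. We need $b_1+\alpha a_1\le t$ and $b_1+a_1+(1-\alpha)a_2\le1-t$. These linear inequalities hold at $(t,\alpha)=(b_1,0)$ and at $(\frac12,1)$. So they are solvable for our $t\in[b_1,\frac12]$.

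- If $h<z$, put $t=\min(g,\frac12)\ge1-z$. We need
$$\begin{gathered}\lambda b_1+\alpha a_1\le t,\qquad \lambda b_1+a_1+(1-\alpha)a_2\le\tfrac12,\\ \lambda b_1+a_1+(1-\alpha)a_2+(1-\lambda)b_2\le1-t.\end{gathered}$$
These hold at $(t,\alpha,\lambda)=(\frac12,1,1)$, and also at
$$\begin{cases}(0,0,0)&\text{if }a\le\frac12,\\ (\frac12-b,\ (a-\frac12)/a_2,\ 0)&\text{if }a>\frac12,\ a_1\le a_2,\\ (g_0,\ 1,\ 1-2\psi)&\text{if }a>\frac12,\ a_1>a_2.\end{cases}$$
Our $t$ lies between the first coordinates of the two relevant points, so convexity gives a solution.

Each case is a contradiction. This proves Claim 2.

Let $d=\operatorname{top}P$ and $Q=N(d)$. By Claim 2, $Q$ is admissible. Since $P\cap Q\subseteq E_0$, we have $\mu(P\cup Q)\ge\frac32-b_1$. Let $J'$ be the set of points of $P$ of rank at least $1-b_1$. As $Q$ and all other neighbours of $J$ lie below that rank,
$$\mu(J)\ge\tfrac12-b_1,\qquad\mu(J')\ge\tfrac12,\qquad\mu(N(x)\cap Q)\ge b_1\quad(x\in J).$$
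Also $\mu(N(x)\cap Q)\ge y$ for $x\in J'$. This is trivial if $y=0$, and otherwise follows from (A) because $(1-\varphi)b_1\le\frac12-b_1$.

If $b_2<\frac12$, put $E=E_0$. If $b_2\ge\frac12$, let $E\supseteq E_0$ consist of the points of $P$ with a neighbour of rank at least $1-y$.

**Claim 3.** *We have $\mu(E)<b_1$.*

Suppose not. Then $b_2\ge\frac12$, so $a+b_1\le\frac12$. Put
$$e=\mu(E\cap Q)<b_1,\qquad\theta=\min\{(\tfrac12-a-e)/b_2,\ 1-e/b_1\}.$$
Proceed in this order.

1. Send a fraction $e/b_1$ of $\mathbf b$ along $(\operatorname{top}(E\cap Q),d)$. Charge its first mass to $E\cap Q$.
2. Send a fraction $1-\theta-e/b_1$ from $\operatorname{top}E$ to a neighbour of rank at least $1-y$. Charge its first mass to $E\setminus Q$.
3. Send $\mathbf a$ via $\operatorname{top}Q_0$, and charge it using $a+b_1\le\frac12$.
4. Send the remaining fraction $\theta$ of $\mathbf b$ via $d$. Charge $\theta b_2$ to $Q$, which so far carries at most $e+a$.

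The mass at $d$ is $\theta b_1+eb_2/b_1\ge y$. All other uncharged mass sits at rank at least $1-y$, so everything can be charged. This contradiction proves Claim 3.

Put $K=P\setminus E$. Then $\mu(K)\ge1-b_1$ and $K\cap Q=\emptyset$. No point of $K$ has a neighbour in $J$. If $b_2\ge\frac12$, every $x\in K$ has $\mu(N(x)\cap Q)\ge y$.

Finally pass to the second order for $Q$, keeping the sets $K,J,J'$ fixed. Let $x=\operatorname{top}K$ and $\varphi'=\min\{\varphi,\mu(N(x)\cap Q)/b_1\}$. Send $\mathbf a$ via $x$. Send fractions $\varphi'$, $\varphi-\varphi'$ and $1-\varphi$ of $\mathbf b$ back to $x$, $\operatorname{top}J'$ and $\operatorname{top}J$, respectively. Charge as follows.

1. Charge the three first masses of $\mathbf b$ in turn to the corresponding intersections with $Q$. The running totals are $\varphi'b_1$, $y$ and $b_1$, so they fit.
2. Charge $(1-\varphi)b_2\le\frac12-b_1$ to $J$.
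3. If $\varphi'<\varphi$, then $b_2<\frac12$, so we can charge $(\varphi-\varphi')b_2$ to $J'$.
4. The set $N(x)$ now carries at most $b_1$. This is clear if $\varphi'=\varphi$. Otherwise it carries at most $\varphi'b_1+(\varphi-\varphi')b_2\le b-\frac12<b_1$. So we can charge $a_2$ to $N(x)$.
5. Charge the remaining mass, which sits at $x$, to $K$. It fits because the total charged outside $Q$ is then at most $1-b_1$.

This contradiction completes the proof. ∎

## 5. Proof of Theorem 1

Call a vertex *large* if its degree is at least $(1+\eta)k$. Suppose there are at least $Cn/k$ large vertices. We use $D$ and $U^+$ from Proposition 5. Since $\Delta(G)\le Dk$, we have $|\operatorname{sh}(U)|\le D|U|/\varepsilon$.

We also use the standard Kővári–Sós–Turán count. If sufficiently many vertices are each adjacent to a fixed positive proportion of a set, then some prescribed number of them have a positive proportion of that set as common neighbours.

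### 5.1. Localisation

**Lemma 7.** There is $\lambda_0=\lambda_0(\eta)$ such that, for every $N$ and all sufficiently large $C$, some set of size at most $\lambda_0k$ contains at least $(\frac12+\eta)k$ neighbours of each of $N$ large vertices.

*Proof.* Put $\beta_0=\varepsilon^2/(8D)$. Call a branch *light* if it has at most $\beta_0k$ vertices.

Suppose first that the light branches have total order at most $k/2$. Some vertex $x$ has at least $C$ large neighbours. Let $L$ consist of $N+\lceil1/\beta_0\rceil$ of them. Put $r$ at $x$ and embed the light branches greedily, avoiding $L$.

Try to embed the other branches one at a time, letting $U$ be the union of $L$ and the used set. If an unused vertex of $L$ has at least $k/2$ neighbours outside $U^+$, the next branch can be rooted there. Since $T\not\subseteq G$, this fails at some step. Then $U^+$ is the required set.

Now suppose the light branches have total order greater than $k/2$. Fix any large vertex $c$ and put $r$ there. Embed the non-light branches greedily, and then light branches for as long as possible. Let $W$ be the used set when we get stuck.

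Let $R$ be the set of vertices of $G-W$ outside its $\beta_0k$-core. Since we are stuck, $N_G(c)\setminus W\subseteq R$. Counting degrees gives $k|R|/2\le2\beta_0k|R|+Dk^2$, so $|R|\le4Dk$. Hence at most $\varepsilon k$ vertices of $R$ have more than $\varepsilon k$ neighbours outside $W$.

Let $J$ be $N_G(c)\setminus W$ with these exceptions removed, so $|J|\ge(\eta-\varepsilon)k$. Each $u\in J$ has at least $(\frac12+\eta-\varepsilon)k$ neighbours in $W$. Thus any two vertices of $J$ have at least $\varepsilon k$ common neighbours. So for $u\in J$, the set
$$Y(u)=N_G(u)\cup\operatorname{sh}(N_G(u))$$
contains $J$, and misses at most $|W\setminus N_G(u)|+\varepsilon k\le k/2$ neighbours of $c$.

The set $Y(u)$ has size at most $(D+D^2/\varepsilon)k$ and does not depend on $c$. By double counting, some $u$ serves at least $(\eta-\varepsilon)C$ large vertices $c$. ∎

For every $\kappa\ge1$ fix constants, chosen from left to right,
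$$1/\kappa,\ 1/D,\ \varepsilon\ \gg\ \gamma\ \gg\ \xi\ \gg\ 1/M\ \gg\ \beta\ \gg\ \tau=\tau(\kappa).$$
Here $M$ bounds the number of clusters in the regularity lemma with parameter $\xi$.

**Lemma 8.** Given any function $F$, the following holds for sufficiently large $C$. There are numbers $\kappa,s$, sets $Y_0\subseteq Y_1\subseteq Y_2\subseteq Y_3$ with $|Y_2|\le\kappa k$, and sets $L_1,L_2$ of size at least $F(\kappa,s)$ that are completely joined to each other, such that:

1. every vertex of $L_1$ is large and has at least $(\frac12+\eta)k$ neighbours in $Y_0$;
2. if $Z\cap Y_0=\emptyset$ and $|Z|\le D(\kappa+2)k$, then fewer than $s$ vertices of each $L_i$ lie in $\operatorname{sh}(Z)$;
3. $e(Y_0,Y_3\setminus Y_1)\le\varepsilon^2k^2$ and $e(Y_1,Y_3\setminus Y_2)\le\varepsilon^2k^2$;
4. every vertex outside $Y_3$ has fewer than $\tau(\kappa)k$ neighbours in $Y_2$.

The numbers $\kappa,s,|L_1|,|L_2|$ are bounded in terms of $\eta$ and $F$, and $\kappa$ takes one of finitely many values.

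*Proof.* We first show that any $Y_0$ of size at most $\kappa_0k$ extends to sets satisfying (3) and (4), with $\kappa$ in a finite set $\mathcal K(\kappa_0)$ independent of $G$ and $k$. Put $Z_0=Y_0$ and
$$Z_{i+1}=Z_i\cup\{v:\deg(v,Z_i)\ge\tau(\kappa_i)k\},\qquad\kappa_{i+1}=\kappa_i(1+D/\tau(\kappa_i)).$$
Then $|Z_i|\le\kappa_ik$. For each $i$ there is $j\in[i,i+D\kappa_i/\varepsilon^2]$ with $e(Z_i,Z_{j+1}\setminus Z_j)\le\varepsilon^2k^2$.

Start with $i=0$, find such a $j$, continue with $i=j+1$, and so on. The sets $Z_{j+1}\setminus Z_i$ obtained are disjoint. So one of the first $\lfloor D\kappa_0/\varepsilon^2\rfloor+1$ of them receives at most $\varepsilon^2k^2$ edges from $Z_0$. For this one, take $(Y_1,Y_2,Y_3)=(Z_i,Z_j,Z_{j+1})$ and $\kappa=\kappa_j$.

Next put $I=2\lfloor D/\varepsilon\rfloor+1$ and $\lambda_{i+1}=\lambda_i+D(\max\mathcal K(\lambda_i)+2)$. Choose $s_0\ge\dots\ge s_I=1$, working backwards, so that $s_i\ge F(\kappa,s_{i+1})$ for all $\kappa\in\mathcal K(\lambda_i)$.

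Lemma 7 and the Kővári–Sós–Turán count give $Y_0$ of size at most $\lambda_0k$ and completely joined sets $L_1,L_2$ of size $s_0$ satisfying (1).

At step $i=0,1,\dots$, look for a set $Z$ disjoint from $Y_0$, of size at most $(\lambda_{i+1}-\lambda_i)k$, whose shadow contains $s_{i+1}$ vertices of $L_1$ or of $L_2$. If there is one, add it to $Y_0$. Shrink the relevant $L$-set to those $s_{i+1}$ vertices, and shrink the other arbitrarily to the same size.

Each step raises the degree into $Y_0$ of every surviving vertex of one $L$-set by at least $\varepsilon k$. So the process stops at some step $i<I$. Take $s=s_{i+1}$ and extend $Y_0$ as above, with $\kappa_0=\lambda_i$. ∎

Apply Lemma 8 with $F$ large enough for the selections below.

### 5.2. The fractional model

Call a vertex of $Y_2$ *free* if it has at least $\varepsilon k$ neighbours outside $Y_3$. For $i=0,1$, discard the vertices of $Y_i$ with more than $\varepsilon k$ neighbours in $Y_3\setminus Y_{i+1}$. By (3), at most $2\varepsilon k$ vertices are discarded.

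Apply the degree form of the regularity lemma [7] to the rest of $Y_2$, refining the partition given by $Y_0$, $Y_1$ and the free set. We obtain at most $M$ disjoint *clusters* of a common size $m\ge k/(4M)$, and a subgraph $G'$ on their union, such that:

- each cluster is contained in or disjoint from each of $Y_0$, $Y_1$ and the free set;
- clusters are independent in $G'$, and each pair of clusters is either empty in $G'$ or $\xi$-regular of density at least $\gamma$;
- the clusters cover all but $3\varepsilon k$ vertices of $Y_2$, and each vertex of $G'$ has lost at most $3\varepsilon k$ of its neighbours in $Y_2$.

So for $i=0,1$, a vertex of a non-free cluster in $Y_i$ has at least $(\frac12+\eta-5\varepsilon)k$ neighbours in $Y_{i+1}$ in the graph $G'$.

**Profiles.** A *profile* is a vector indexed by the clusters and one extra symbol $\Pi$. Unspecified coordinates are zero.

For $v$ in a non-free cluster in $Y_0$ (respectively $Y_1\setminus Y_0$), and a cluster $X\subseteq Y_1$ (respectively $X\subseteq Y_2$), put
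$$t_v(X)=\gamma m\left(\left\lfloor\frac{\deg_{G'}(v,X)}{\gamma m}\right\rfloor-1\right)_+.$$
For $v$ in its role as a member of $L_1\cup L_2$, use the same formula for $X\subseteq Y_0$, with degrees in $G$. For these vertices also put
$$t_v(\Pi)=\min\left\{\frac k2,\ \varepsilon k\left(\left\lfloor\frac{\deg(v,V\setminus Y_0)}{\varepsilon k}\right\rfloor-2\right)_+\right\}.$$

The rounding over all clusters loses at most $\varepsilon k$, so every profile has sum at least $k/2$. Profiles in $L_1$ have sum at least $k$. This follows from (1) when $t_v(\Pi)=k/2$, and from largeness otherwise.

The number of possible profiles is bounded in terms of $M$ and $\gamma$. Shrink $L_1$ and $L_2$ so that each has a single profile.

Then go through the non-free clusters $X$ with $t_{L_1}(X)>0$. By the Kővári–Sós–Turán count and pigeonhole, we can shrink $L_1$ further and find $L_X\subseteq X$ that has a single profile and is completely joined to $L_1$. For large enough $F$, all the *pools* $L_1,L_2,L_X$ end with exactly $s+\lceil40/\beta\rceil$ vertices.

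Give each such cluster $X$ the profile of $L_X$. Give every other non-free cluster in $Y_1$ the profile of any one of its vertices.

**The space $\Omega$.** Take disjoint copies of intervals: $I_X=[0,(1-\gamma)m]$ for each cluster $X$, together with $I_\Pi=[0,k/2]$ and $I_\infty=[0,2k]$. A profile $t$ describes the union of the initial segments $[0,t(\cdot)]$ of the corresponding intervals.

Cut the intervals at all the profile values. The pieces are the points of $\Omega$, and the weight of a piece is its length divided by $k$. Put in all adjacencies:

- between $I_X$ and $I_{X'}$ when $G'[X,X']$ is nonempty;
- within $I_\Pi$ and within $I_\infty$, including loops;
- between $I_\infty$ and $I_X$ when $X$ is free or lies outside $Y_1$.

For $x\in I_X$ with $X\subseteq Y_1$ non-free, let $N(x)$ be described by the profile of $X$. Let $N(x)=I_\Pi$ for $x\in I_\Pi$, and $N(x)=I_\infty$ in all other cases. Let $P$ and $Q_0$ be described by the profiles of $L_1$ and $L_2$.

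Partition $T$ by Lemma 3(b) with $\ell=\lfloor\beta k\rfloor$, so there are at most $40/\beta$ seeds. Choose positive $a_1,a_2,b_1,b_2$ with sum 1 as follows. The shrubs of black seeds contain at most $a_1k$ vertices of their roots' colour and at most $a_2k$ others. The same holds for white seeds with $b_1,b_2$.

Apply Proposition 6. A point $d\in P$ with no loop and with $\mu(\Gamma(d))<1$ must belong to a non-free cluster $X$ with $t_{L_1}(X)>0$. So every admissible set is described by the profile of a pool completely joined to $L_1$.

We therefore obtain two completely joined pools, one for each colour of seed, and placements at their profiles with total load at most $\mu$. From now on we use only these two pools.

### 5.3. Assigning the shrubs

Independently give each shrub a *first point*, drawn from the first marginal of its placement. Also give it a uniformly random *phase* in $\{1,\dots,\Lambda\}$, where $\Lambda=\lceil20/\gamma^2\rceil$. There are three kinds of shrub.

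- An *outer* shrub has its first point in $I_\Pi$.
- An *exit* shrub has its first point in $I_X$ for a free cluster $X$. Its root is assigned to $X$.
- A *regular* shrub has its first point in $I_X$ for a non-free cluster $X\subseteq Y_1$. Draw a second cluster $X'$ from its placement, conditioned only on the first coordinate lying in $I_X$. Assign the colour class of its root to $X$ and its other class to $X'$.

With probability at least $0.9$, all of the following hold.

**(E1)** For each initial segment $[0,t]$ in the profile of either pool, at most $t+\gamma m/10$ shrubs have their first point there.

**(E2)** The outer shrubs have total order at most $(1+\eta)k/2$.

**(E3)** Each cluster is assigned at most $(1-0.9\gamma)m$ vertices in total, and at most $\gamma^2m/10$ in each phase.

Indeed, the load bound shows that the respective expectations are at most $t$, $k/2$, $(1-\gamma)m$ and $\gamma^2m/20$. For (E2) we use that $I_\Pi$ is adjacent only to itself. Each quantity is a sum of independent terms and has variance at most $\beta k^2$. There are $O(M\Lambda)$ quantities, so Chebyshev's inequality and the choice of $\beta$ give the claim.

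Reveal the first points and phases now, but reveal second clusters only when their phase begins. The procedure below is abandoned if one of (E1)–(E3) is violated.

Working from the root down, enlarge each internal outer or exit shrub to the entire subtree below its root. Forget the seeds and shrubs absorbed in this way. An enlarged shrub has at most $k/2$ vertices, and its root still has at most $\beta k$ children.

The outer shrubs of any one seed have total order at most $(1+\eta)k/2$. For $r$ this follows from (E2), since $r$ has no internal shrubs. Any other seed has at most $k/2$ descendants.

### 5.4. The embedding

**Seeds and outer shrubs.** Place the seeds one at a time at unused vertices of their pools. All edges between seeds are then present.

At each step let $U$ be the union of $Y_2$, the two pools and the used set. If the seed has outer shrubs, its pool is $L_1$ or $L_2$ and has $t(\Pi)>0$. By Lemma 8(2), we can choose its image outside $\operatorname{sh}(U^+\setminus Y_0)$. This image has at least $t(\Pi)+\varepsilon k$ neighbours outside $U^+$. By (E1) and Proposition 5, all its outer shrubs can be embedded at once, avoiding $U$.

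**Spare and reserved vertices.** In each cluster $X$ choose a set of at most $\gamma m/4$ unused *spare* vertices, such that every seed whose pool has $t(X)>0$ has at least $\gamma^2m/10$ spare neighbours in $X$. A random set of density $\gamma/5$ works.

For each shrub root assigned to $X$, *reserve* a distinct unused, non-spare vertex of $X$ adjacent to the image of its parent. Do this greedily, treating first the pool with the smaller value of $t(X)$. This is possible by (E1), since a seed with $t(X)>0$ has at least $t(X)+\gamma m$ neighbours in $X$.

**Regular shrubs.** At the start of a phase, let $A_X$ be the set of vertices of $X$ that are neither used, spare nor reserved. By (E3), $|A_X|\ge\gamma m/2$.

For a nonempty pair $(X,X')$, call $x\in X$ *good* if it has at least $\gamma^2m/4$ neighbours in $A_{X'}$. Define good vertices of $X'$ symmetrically. By regularity, at most $\xi m$ vertices on each side are not good. By (E3), throughout the phase every good vertex has more than $\xi m$ unused good neighbours in the opposite $A$-set.

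Now reveal the second clusters for this phase. Within each seed colour, all shrubs rooted in $X$ use the same distribution for $X'$. So the expected number of them whose reserved vertex is not good for their pair is at most $2\xi m$ in total. Conditionally on the past, this number is a sum of independent indicators. With probability $1-o(1)$ it is therefore at most $3\xi m$, for every cluster and every phase.

Put each root at its reserved vertex if that vertex is good. Otherwise put it at a good spare neighbour in $X$ of its parent.

If the shrub is internal, let $x_0\dots x_j$ be the path from its root to the neighbour of its second seed. Here $j\ge4$ is even, and both seeds lie in the same pool. Put $x_j$ at a good spare neighbour in $X$ of the second seed. Embed $x_1,\dots,x_{j-3}$ greedily at good vertices of the $A$-sets.

The images of $x_{j-3}$ and $x_j$ have more than $\xi m$ unused good neighbours in $A_X$ and $A_{X'}$, respectively. By regularity an edge joins these two sets, and we use it for $x_{j-2}x_{j-1}$.

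Whether or not the shrub is internal, complete it greedily at good vertices of $A_X\cup A_{X'}$.

This stage uses at most $3\Lambda\xi m+40/\beta<\gamma^2m/40$ spare vertices in each cluster. So good spare neighbours are always available. With positive probability (E1)–(E3) hold and every phase succeeds. Fix such an outcome.

**Exit shrubs.** Divide the exit shrubs into at most $80/\beta$ batches. Each enlarged shrub forms its own batch, and every other batch has total order at most $\varepsilon k/2$. Thus each batch has at most $k/2$ vertices, and its roots have at most $\varepsilon k/2$ children altogether.

Treat the batches in turn, letting $U$ be the union of $Y_2$ and the used set. Call a free vertex *bad* if it has fewer than $\varepsilon k/2$ neighbours outside $U^+$. A bad vertex has at least $\varepsilon k/2$ neighbours in $U^+\setminus Y_3$. By Lemma 8(4), the number of bad vertices is at most
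$$\frac{2\tau D(\kappa+1)k}{\varepsilon}\le\frac{\beta\gamma^2m}{3200}.$$

Put each root of the batch at its reserved vertex unless that vertex is bad. In that case use a spare neighbour of its parent, in the same cluster, that is not bad. Over all batches this uses at most $\gamma^2m/40$ further spare vertices, so such a neighbour always exists.

Map the children of these roots to distinct neighbours outside $U^+$. Proposition 5 extends this to the whole batch, avoiding $U$. In particular, the extension takes no reserved or spare vertex.

We have embedded $T$ in $G$. This contradiction proves Theorem 1. ∎

## References

1. G. Besomi, M. Pavez-Signé, M. Stein, *Degree conditions for embedding trees*, SIAM J. Discrete Math. 33 (2019); arXiv:1805.07338.
2. G. Besomi, M. Pavez-Signé, M. Stein, *On the Erdős–Sós conjecture for trees with bounded degree*, Combin. Probab. Comput. 30 (2021); arXiv:1906.10219.
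3. A. Davoodi, D. Piguet, H. Řada, N. Sanhueza-Matamala, *The asymptotic version of the Erdős–Sós conjecture and beyond*, arXiv:2603.17755.
4. F. Havet, B. Reed, M. Stein, D. R. Wood, *A variant of the Erdős–Sós conjecture*, J. Graph Theory 94 (2020).
5. J. Hladký, J. Komlós, D. Piguet, M. Simonovits, M. Stein, E. Szemerédi, *The approximate Loebl–Komlós–Sós conjecture I–IV*, SIAM J. Discrete Math. 31 (2017).
6. J. Hyde, B. Reed, *Graphs of minimum degree at least ⌊d/2⌋ and large enough maximum degree embed every tree on d vertices*, Proceedings of LAGOS 2023.
7. J. Komlós, M. Simonovits, *Szemerédi's regularity lemma and its applications in graph theory*, in Combinatorics, Paul Erdős is Eighty, Vol. 2 (1996), Theorem 1.10.
8. O. Riordan, A. Scott, *A short proof of the Erdős–Sós conjecture*, arXiv:2609.15893.
9. V. Rozhoň, *A local approach to the Erdős–Sós conjecture*, SIAM J. Discrete Math. 33 (2019); arXiv:1804.06791.
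10. D. R. Wood, *The Erdős–Sós theorem*, arXiv:2609.17877.
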